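\documentclass[11pt,a4paper]{amsart}
\usepackage[a4paper,centering,left=2.4cm,right=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lema}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\V}{\widetilde{V}}
\newcommand{\E}{\widetilde{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\GO}{\mathrm{GO}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title[Ghost classes without Eisenstein series]{Ghost classes in orthogonal Shimura varieties without Eisenstein series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
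This article gives a short proof of the theorem of Bajpai and Moya Giusti on ghost classes for the Shimura varieties of $\GO(2,4)$ and $\GO(2,5)$. Eisenstein cohomology is replaced by an elementary Bochner inequality on hyperbolic manifolds, and the inspection of the Weyl representatives by a comparison of two coordinates. The argument is the same for every $\GO(2,n)$ of $\Q$-rank two with $n\geq 3$, and it proves the weak middle weight property for all of them.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\geq 3$, let $\mathrm{G}=\GO(2,n)$ be the similitude group of a rational quadratic form of signature $(2,n)$ and Witt index two, and let $S$ be its Shimura variety. Put $l=\lfloor n/2\rfloor+1$. We write the highest weight of an irreducible representation $V_\lambda$ as
\[
\lambda=a_1\epsilon_1+\dots+a_l\epsilon_l+c\kappa,\qquad a_1\geq\dots\geq a_{l-1}\geq |a_l| .
\]
The coefficients are integers, $a_l\geq 0$ if $n$ is odd, and a scalar matrix $z$ acts by $z^c$. The associated local system $\V_\lambda$ is a complex variation of Hodge structure of weight $-2c$.

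The boundary $\partial\overline S$ of the Borel--Serre compactification \cite{BS} is the union of two closed subsets $\partial_1$ and $\partial_2$, one for each conjugacy class of maximal $\Q$-parabolic subgroups. With $\partial_0=\partial_1\cap\partial_2$ and coefficients in $\V_\lambda$, the Mayer--Vietoris sequence reads
\begin{equation}\label{eq:MV}
H^{q-1}(\partial_1)\oplus H^{q-1}(\partial_2)\xrightarrow{r_1-r_2}H^{q-1}(\partial_0)\xrightarrow{\delta^q}H^q(\partial\overline S)\xrightarrow{p^q}H^q(\partial_1)\oplus H^q(\partial_2).
\end{equation}
Let $r^q:H^q(S)\to H^q(\partial\overline S)$ be the restriction. The \emph{ghost classes} of degree $q$ are the elements of
\[
Gh^q(\V_\lambda)=\im(r^q)\cap\Ker(p^q)=\im(r^q)\cap\im(\delta^q).
\]
This space carries a mixed Hodge structure, and $q-2c$ is called the \emph{middle weight}. The \emph{weak middle weight property} says that, for all $\lambda$ and $q$, no weights other than $q-2c$ and $q-2c+1$ occur.

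The notion of a ghost class goes back to Borel \cite{Bo}, and Harder \cite{Hd} discussed it for $\mathrm{GL}_3$. Moya Giusti studied the weights of ghost classes for $\mathrm{GSp}_4$ and $\mathrm{GU}(2,2)$ in \cite{MG1,MG2}. For orthogonal groups, Bajpai and Moya Giusti proved the following.

\begin{thm*}[{\cite[Theorems 9 and 11]{BM}}]
Let $n$ be $4$ or $5$.
\begin{enumerate}
\item If $a_2\neq0$, then $Gh^q(\V_\lambda)=0$ for all $q$.
\item If $a_2=0$, then every weight of $Gh^q(\V_\lambda)$ is $q-2c$ or $q-2c+1$.
\end{enumerate}
\end{thm*}

Their proof builds classes in the images of $r_1$ and $r_2$ from Eisenstein series. It needs two criteria for holomorphy, one of which rests on the theory of residual classes, and a description of the constant terms. These are applied to the $24$ Weyl representatives of each of the two groups.

We keep the starting point of \cite{BM}, which is to compare the weights of $\im(\delta^q)$ with those of $\im(r^q)$. We use neither Eisenstein series nor a list of Weyl representatives. The faces in $\partial_1$ fibre over hyperbolic manifolds. To extend a class from the cusps of such a manifold, we cut off a representative and correct it by a square integrable form. This works as soon as one coordinate of a highest weight is nonzero (Proposition~\ref{prop:cusps}). The remaining Weyl representatives then fall into three cases, each settled in a few lines. The outcome is Theorem~\ref{thm:main}, valid for all $n\geq3$. It contains the theorem above and the lists of degrees in \cite[Corollaries 10 and 12]{BM}, and for $n=5$ it removes the degree $6$ left open there.

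The analytic method is classical. It is due to Matsushima and Murakami \cite{MM} and Raghunathan \cite{Ra}, and on complete manifolds to Andreotti and Vesentini \cite{AV} and Garland \cite{Ga}. The estimate in the cusps is of the kind used by Zucker \cite{Zu}. Menal-Ferrer and Porti \cite{MP} applied the method to the boundary restriction for hyperbolic $3$-manifolds. The range of degrees in Lemma~\ref{lem:gap} is the known vanishing range for compact hyperbolic manifolds; see \cite{Mi}. We prove what we need of this method in Section~\ref{sec:hyp}. Apart from textbook facts, we quote only the standard description of the boundary and of its weights, stated in Sections~\ref{sec:shimura}--\ref{sec:hodge} and also assumed in \cite{BM}.

\section{The Shimura Variety and its Boundary}\label{sec:shimura}

The Shimura datum is normalized as in \cite{BM}, with weight morphism $t\mapsto t^2\,\mathrm{Id}$. For even $n$, highest weights refer to the identity component of $\mathrm G$. An irreducible representation of the full group restricts to one or two $V_\lambda$, which differ only in the sign of $a_l$, so nothing is lost.

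All the cohomology spaces above are direct limits over the neat levels, and direct limits are exact. We therefore fix a neat level and a connected component, which we again call $S$. It is the quotient of the symmetric space by a neat arithmetic subgroup $\Gamma\subset\SO(2,n)(\R)^\circ$. Its real dimension is $2n$ and the $\Q$-rank is two, so by \cite[Corollary 11.4.3]{BS}
\begin{equation}\label{eq:vcd}
H^q(S,\V_\lambda)=0\qquad\text{for }q>2n-2 .
\end{equation}

Let $\mathrm P_1$ and $\mathrm P_2$ be the stabilizers of a rational isotropic line and of a rational isotropic plane containing it, and let $\mathrm P_0=\mathrm P_1\cap\mathrm P_2$. Write $\mathrm M_f$ for the Levi quotient of $\mathrm P_f$ and $\mathfrak u_f$ for the Lie algebra of its unipotent radical. Inside $\SO(2,n)$, the Levi quotients for $f=1,2,0$ are
\[
\mathbb G_m\times\SO(1,n-1),\qquad \mathrm{GL}_2\times\SO(n-2),\qquad \mathbb G_m^2\times\SO(n-2).
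\]
By neatness, the arithmetic subgroups that $\Gamma$ induces in them lie in $\SO(1,n-1)^\circ$, $\mathrm{SL}_2$ and $\{1\}$ respectively. Hence the components of $\partial_0$ are nilmanifolds. For $f=1,2$, each component of $\partial_f$ is a bundle of nilmanifolds over a compact manifold $\overline Y$, and it meets $\partial_0$ in the part over $\partial\overline Y$. The interior $Y$ is a hyperbolic $(n-1)$-manifold of finite volume if $f=1$, and a modular curve if $f=2$. In both cases $\partial\overline Y$ consists of one torus for each cusp.

\section{Weyl Representatives}\label{sec:weyl}

The positive roots are the $\epsilon_g\pm\epsilon_h$ with $g<h$, together with the $\epsilon_h$ if $n$ is odd. Their half sum $\rho$ has coordinates $\rho_h=\frac n2+1-h$. Let $\W^{\mathrm P_f}$ be the set of Weyl group elements $v$ such that $v(\lambda+\rho)$ is dominant for $\mathrm M_f$. It is a set of representatives for the cosets of the Weyl group of $\mathrm M_f$, so each $w\in\W^{\mathrm P_0}$ has a \emph{representative} in $\W^{\mathrm P_1}$ and one in $\W^{\mathrm P_2}$.

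\subsection{The cohomology of the faces}
By Kostant's theorem \cite{Ko}, $H^q(\mathfrak u_f,V_\lambda)$ is the sum, over the $v\in\W^{\mathrm P_f}$ of length $\ell(v)=q$, of the irreducible $\mathrm M_f$-modules $E^f_v$ of highest weight $v(\lambda+\rho)-\rho$. The cohomology of a face is computed by the forms invariant under the unipotent radical. This gives the following standard description (see \cite[Section 7]{Sc}). First,
\[
H^q(\partial_0,\V_\lambda)=\bigoplus_{w\in\W^{\mathrm P_0},\ \ell(w)=q}H_w,
\]
where $H_w$ is the sum of one copy of $E^0_w$ for each component of $\partial_0$. Secondly, for $f=1,2$, the map $r_f$ is the direct sum, over the components of $\partial_f$ and over $v\in\W^{\mathrm P_f}$, of the restrictions
\begin{equation}\label{eq:res}
H^{q-\ell(v)}(\overline Y,\E^f_v)\longrightarrow H^{q-\ell(v)}(\partial\overline Y,\E^f_v).
\end{equation}
For fixed $v$, the targets add up to the sum of the $H_w$ such that $w$ has length $q$ and representative $v$.

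\subsection{Coordinates}
For $w\in\W^{\mathrm P_0}$ write
\[
x=w(\lambda+\rho)=x_1\epsilon_1+\dots+x_l\epsilon_l+c\kappa .
\]
The $|x_h|$ are a permutation of the numbers $b_h=|a_h|+\rho_h$, which satisfy
\begin{equation}\label{eq:gaps}
b_h-b_{h+1}=1+|a_h|-|a_{h+1}|\geq1 .
\end{equation}
We attach three indices $i,j,s$ to $w$ by
\[
|x_1|=b_i,\qquad |x_2|=b_j,\qquad s=\begin{cases}j&\text{if }j<i,\\ j-1&\text{if }j>i.\end{cases}
\]
Thus $|x_2|$ is the $s$-th largest of $|x_2|,\dots,|x_l|$, and $1\leq s\leq n/2$.

\begin{lema}\label{lem:length}
Let $v\in\W^{\mathrm P_1}$ be the representative of $w$, and let $(\mu_1,\dots,\mu_{l-1})$ be the highest weight of $E^1_v$ as a representation of $\SO(1,n-1)$. Then
\[
\ell(v)=\begin{cases}i-1&\text{if }x_1\geq0,\\ n+1-i&\text{if }x_1\leq0,\end{cases}
\qquad
\ell(w)-\ell(v)=\begin{cases}s-1&\text{if }x_2\geq0,\\ n-1-s&\text{if }x_2\leq0.\end{cases}
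\]
Moreover, $\mu_s=0$ if and only if $j>i$ and $a_j=0$.
\end{lema}

\begin{proof}
The length $\ell(w)$ counts the positive roots that pair negatively with $x$. They all occur in $\mathfrak u_0$, and $\ell(v)$ counts those in $\mathfrak u_1$. The $n$ roots of $\mathfrak u_1$ are the $\epsilon_1\pm\epsilon_h$, and $\epsilon_1$ if $n$ is odd. If $x_1\geq0$, we get one negative pairing for each $h$ with $|x_h|>|x_1|$ and no others, so $i-1$ in all. If $x_1\leq0$, there are likewise $i-1$ positive pairings, and the others are negative because $x$ is regular. The same count for the $n-2$ roots of $\mathfrak u_0/\mathfrak u_1$ gives the second formula.

Finally, $(\mu_1+\rho_2,\dots,\mu_{l-1}+\rho_l)$ is the dominant conjugate of $(x_2,\dots,x_l)$. Hence $|\mu_s|+\rho_{s+1}=|a_j|+\rho_j$. So $|\mu_s|$ equals $a_j+1$ if $j<i$, and $|a_j|$ if $j>i$.
\end{proof}

\section{Mixed Hodge Theory}\label{sec:hodge}

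We use three facts.
\begin{enumerate}
\item[(H1)] The maps $r^q$ and $\delta^q$ are morphisms of mixed Hodge structures \cite{HZ}. In particular they are strict for the weight filtration $W_\bullet$.
\item[(H2)] The weights of $H^q(S,\V_\lambda)$ are at least $q-2c$ (\cite{Sa}, \cite[Theorem 2.2.7]{Ha}).
\item[(H3)] The weight filtration of $H^q(\partial_0,\V_\lambda)$ is split by the weight cocharacter $\omega_1$ of the boundary component attached to $\mathrm P_1$. That is, $W_k$ is the sum of the $H_w$ on which $\omega_1(t)$ acts by $t^{-k'}$ with $k'\leq k$ \cite[Section 5, in particular Remark 5.5.6]{HZ}.
\end{enumerate}
The cocharacter $\omega_1$ is central in $\mathrm M_1$, acts on $\mathfrak u_1$ by $t^2$, and has the same similitude factor as the weight morphism. So $\omega_1(t)=t^2\operatorname{diag}(t^2,\mathrm{Id}_n,t^{-2})$, where the first basis vector spans the isotropic line. It acts on $H_w$ by $t^{2c+2(x_1-\rho_1)}$. Therefore $H_w$ has weight
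\begin{equation}\label{eq:wt}
\wt(w)=n-2x_1-2c .
\end{equation}

\section{Facts on Hyperbolic Manifolds}\label{sec:hyp}

This section is independent of the previous ones. Let $m\geq2$, and let $Y$ be the quotient of hyperbolic $m$-space by a neat lattice in $\SO(1,m)^\circ$. Let $E$ be an irreducible representation of $\SO(1,m)^\circ$ with highest weight $\mu=(\mu_h)_{1\leq h\leq (m+1)/2}$. The $\mu_h$ are integers.

In terms of elementary matrices $e_{gh}$, put $Z_h=e_{0h}+e_{h0}$ and $L_{gh}=[Z_g,Z_h]=e_{gh}-e_{hg}$ for $1\leq g,h\leq m$. The $L_{gh}$ span $\mathfrak{so}(m)$, and the $Z_h$ are an orthonormal basis of the tangent space at the base point. Give $E$ an inner product for which the $Z_h$ are Hermitian. It is $\SO(m)$-invariant and defines a metric on the flat bundle $\E$. We write $d$ for the flat differential on $\E$-valued forms, $d^*$ for its formal adjoint, $\Delta=dd^*+d^*d$, and
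\[
Q(\beta)=\|d\beta\|^2+\|d^*\beta\|^2 .
\]

\subsection{A Bochner inequality}

\begin{lema}\label{lem:gap}
If $\mu_s\neq0$, then $Q(\beta)\geq\|\beta\|^2$ for every smooth compactly supported $\E$-valued form $\beta$ of degree $m-s+1$.
\end{lema}

\begin{proof}
We first recall the formula of Matsushima and Murakami. Let $\nabla$ be the homogeneous metric connection, and let $\varepsilon_h$ and $\iota_h$ be exterior and interior multiplication in the frame $(Z_h)$. Then $d=D+T$, where
\[
D=\sum\varepsilon_h\nabla_h,\qquad D^*=-\sum\iota_h\nabla_h,\qquad T=\sum\varepsilon_h\otimes Z_h,\qquad T^*=\sum\iota_h\otimes Z_h .
\]
The operator $T$ is parallel and $\varepsilon_g\iota_h+\iota_h\varepsilon_g=\delta_{gh}$. So $DT^*+T^*D=\sum Z_h\nabla_h=-(D^*T+TD^*)$, and the mixed terms in $\Delta$ cancel. Hence $Q(\beta)\geq(B\beta,\beta)$, where
\[
B=TT^*+T^*T=1\otimes\sum_hZ_h^2+\sum_{g<h}L_{gh}\otimes L_{gh}
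\]
acts pointwise on $\Lambda^{m-s+1}\C^m\otimes E$. Here we used that $L_{gh}$ acts on $\Lambda^\bullet\C^m$ by $\varepsilon_g\iota_h-\varepsilon_h\iota_g$. It remains to show that $B\geq1$.

The Casimir operator $-\sum_{g<h}L_{gh}^2$ acts on the irreducible $\SO(m)$-module $F_\nu$ of highest weight $\nu$ by
\[
\gamma_m(\nu)=\sum_{h\leq m/2}\nu_h(\nu_h+m-2h).
\]
Likewise $\sum Z_h^2-\sum_{g<h}L_{gh}^2$ acts on $E$ by $\gamma_{m+1}(\mu)$. If $F_\nu$ occurs in $E$, then $|\nu_h|\leq\mu_h$ for $h\leq m/2$, by the branching law \cite[Section 8.1]{GW}. So on $F_\nu$
\[
\sum_hZ_h^2=\gamma_{m+1}(\mu)-\gamma_m(\nu)\geq\sum_h|\mu_h| .
\]
This holds term by term; for odd $m$ the last term is $\mu_{(m+1)/2}^2\geq|\mu_{(m+1)/2}|$.

Since $s-1<m/2$, the module $\Lambda^{m-s+1}\C^m\cong\Lambda^{s-1}\C^m$ is irreducible, with highest weight $\sigma=(1,\dots,1,0,\dots,0)$ having $s-1$ ones. The largest Casimir eigenvalue on $F_\sigma\otimes F_\nu$ is $\gamma_m(\sigma+\nu)$. So on this space
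\[
\sum_{g<h}L_{gh}\otimes L_{gh}\geq\tfrac12\bigl(\gamma_m(\sigma)+\gamma_m(\nu)-\gamma_m(\sigma+\nu)\bigr)=-\sum_{h<s}\nu_h\geq-\sum_{h<s}\mu_h .
\]
Adding the two bounds gives $B\geq\sum_{h\geq s}|\mu_h|\geq1$.
\end{proof}

\subsection{Extending classes from the cusps}
Consider a cusp of $Y$. After a conjugation, its stabilizer is a lattice in $\exp\n$, where $\n\cong\R^{m-1}$ is the $1$-eigenspace of $\operatorname{ad}Z$ for $Z=Z_1$. In the coordinates $(u,t)\mapsto\exp(u)\exp(tZ)$, the cusp is a product $\T\times[t_0,\infty)$, with $\T$ a torus and with metric $e^{-2t}|du|^2+dt^2$. Invariant forms identify $H^\bullet(\T,\E)$ with $H^\bullet(\n,E)$. We call the eigenvalues of $Z+\frac{m-1}2$ on this space \emph{exponents}. Let $H^\bullet_+\subset H^\bullet(\partial\overline Y,\E)$ be the span of the classes of positive exponent at all the cusps.

\begin{prop}\label{prop:cusps}
If $\mu_s\neq0$, then $H^{m-s}(\partial\overline Y,\E)$ is the sum of $H^{m-s}_+$ and the image of $H^{m-s}(\overline Y,\E)$.
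\end{prop}

\begin{proof}
Let $\varphi\in H^{m-s}(\partial\overline Y,\E)$. Represent it by a closed form on the cusps, and cut this off to get a smooth form $\alpha$ on $Y$. Then $d\alpha$ has compact support.

We first solve $d\eta=d\alpha$ with $\eta$ smooth and square integrable. Complete the space of compactly supported $(m-s+1)$-forms in the norm $Q^{1/2}$. By Lemma~\ref{lem:gap}, the inner product with $d\alpha$ is continuous in this norm. The Riesz representation theorem gives a form $\beta$ with $\Delta\beta=d\alpha$ and with $\beta$, $d\beta$, $d^*\beta$ square integrable. It is smooth by ellipticity. The form $\psi=d\beta$ satisfies $\Delta\psi=0$, so integration by parts gives $Q(\chi\psi)=\|\,|d\chi|\,\psi\|^2$ for every real smooth function $\chi$ of compact support. As $Y$ is complete, we can take $\chi=1$ on any given compact set with $\sup|d\chi|$ arbitrarily small. Hence $d^*\psi=0$, and $\eta=d^*\beta$ satisfies $d\eta=d\alpha$.

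Now $\alpha-\eta$ is closed on $Y$, and $\eta$ is closed far out in the cusps. The class of $\alpha-\eta$ restricts to $\varphi-[\eta]$, so it remains to show that $[\eta]\in H^{m-s}_+$. Fix a cusp. Since $Z$ acts on $\Lambda^{m-1}\n^*$ by $1-m$, Poincar\'e duality between $H^\bullet(\n,E)$ and $H^\bullet(\n,E^*)$ pairs opposite exponents. We must therefore show that $[\eta]$ pairs to zero with every class in $H^{s-1}(\n,E^*)$ of exponent $\theta\geq0$.

Represent such a class by a $Z$-eigenvector $\xi\in\Lambda^{s-1}\n^*\otimes E^*$, viewed as a closed form on $\T$ and pulled back to the cusp. At height $t$, a coordinate form $du_h$ has norm $e^t$, and for $y\in E^*$ the section $\exp(u)y$ has norm $|\exp(-tZ)y|$. So $|\xi|$ is a constant times $e^{-(\theta-(m-1)/2)t}$. The slice $\T_t=\T\times\{t\}$ has volume proportional to $e^{-(m-1)t}$. Thus $\|\xi\|_{L^2(\T_t)}$ is a constant times $e^{-\theta t}$, which is bounded, and
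\[
\Bigl|\int_{\T_t}\eta\wedge\xi\Bigr|\leq C\,\|\eta\|_{L^2(\T_t)} .
\]
For large $t$ the left side is constant, by Stokes' theorem. The right side is square integrable in $t$. Hence the left side is zero.
\end{proof}

\section{Ghost Classes For $\GO(2,n)$}\label{sec:ghost}

We return to the notation of Section~\ref{sec:weyl}. Call $w\in\W^{\mathrm P_0}$ \emph{essential} if it satisfies both of the following:
\begin{enumerate}
\item[(E1)] either $x_2>0$, or else $j>i$ and $a_j=0$;
\item[(E2)] $x_2\leq x_1+1$.
\end{enumerate}

\begin{lema}\label{lem:essential}
Every weight of $\im(\delta^q)$ equals $\wt(w)$ for some essential $w$ of length $q-1$.
\end{lema}

\begin{proof}
By (H1) and (H3), $W_k\im(\delta^q)$ is the sum of the $\delta^q(H_w)$ with $\ell(w)=q-1$ and $\wt(w)\leq k$. It suffices to show, for each $k$, that the inessential $w$ can be omitted from this sum. By \eqref{eq:MV}, $\delta^q$ vanishes on $\im(r_1)$ and on $\im(r_2)$.

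Suppose that (E1) fails, and let $v\in\W^{\mathrm P_1}$ be the representative of $w$. Put $m=n-1$. By Lemma~\ref{lem:length}, $\mu_s\neq0$ and $\ell(w)-\ell(v)=m-s$. So Proposition~\ref{prop:cusps} applies to \eqref{eq:res} with $f=1$. The element $Z$ is dual to $\epsilon_2$, so a summand $H_{w'}$ of the target, with coordinates $x'$, has exponent $x_2'-\rho_2+\frac{m-1}2=x_2'$. Therefore
\[
H_w\subset\im(r_1)+\sum_{w'}H_{w'},
\]
where $w'$ runs over the elements of length $q-1$ with representative $v$ and $x_2'>0$. These satisfy (E1). They also have $x_1'=x_1$, hence the same weight as $w$. So all $w$ that fail (E1) can be omitted.

Suppose that (E2) fails, and let $v\in\W^{\mathrm P_2}$ be the representative of $w$. Then $v(\lambda+\rho)$ is obtained from $x$ by exchanging $x_1$ and $x_2$, and $\ell(w)-\ell(v)=1$. As an $\mathrm{SL}_2$-module, $E^2_v$ is a multiple of $\operatorname{Sym}^{x_2-x_1-1}\C^2$, which is irreducible and nontrivial. On a modular curve $Y$, the cokernel of $H^1(\overline Y,\E^2_v)\to H^1(\partial\overline Y,\E^2_v)$ embeds in $H^2_c(Y,\E^2_v)\cong H_0(Y,\E^2_v)$. This space of coinvariants is zero, because $\pi_1(Y)$ is Zariski dense in $\mathrm{SL}_2$. Hence $H_w\subset\im(r_2)$ (which recovers \cite[Theorem 8]{BM}), and $\delta^q(H_w)=0$.
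\end{proof}

\begin{thm}\label{thm:main}
Let $n\geq3$ and suppose that $Gh^q(\V_\lambda)\neq0$. Then there is an integer $k$ with $1\leq k\leq n/2$ and $a_k=0$ such that one of the following holds.
\begin{enumerate}
\item $q=2k$, and $Gh^q(\V_\lambda)$ is pure of weight $q-2c$.
\item $k\geq2$, $q=2n+1-2k$, and $Gh^q(\V_\lambda)$ is pure of weight $q-2c+1$.
\end{enumerate}
In particular, the weak middle weight property holds, and there are no ghost classes if $a_{\lfloor n/2\rfloor}\neq0$.
\end{thm}

\begin{proof}
A weight of $Gh^q(\V_\lambda)$ is a weight of both $\im(\delta^q)$ and $\im(r^q)$. By Lemma~\ref{lem:essential}, \eqref{eq:wt} and (H2), it equals $n-2x_1-2c$ for an essential $w$ with
\begin{equation}\label{eq:ineq}
n-2x_1\geq q=\ell(w)+1 .
\end{equation}
We compute $\ell(w)$ by Lemma~\ref{lem:length}.

\smallskip
\emph{Case $j<i$.} By (E1), \eqref{eq:gaps} and (E2),
\[
x_2=b_j\geq b_i+1\geq x_1+1\geq x_2 .
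\]
Equality holds throughout, so $i=j+1$ and $x_1=b_j-1\geq0$. Then $\ell(w)=j+(j-1)$, so $q=2j$ and $n-2x_1=q-2a_j$. Now \eqref{eq:ineq} forces $a_j=0$. The degree and the weight are those of (1), with $k=j$.

\smallskip
\emph{Case $j>i$ and $x_1=b_i$.} Here $i\leq s\leq n/2$. So for either sign of $x_2$,
\[
\ell(w)\geq(i-1)+(s-1)\geq2i-2-2a_i=n-2x_1 .
\]
This contradicts \eqref{eq:ineq}.

\smallskip
\emph{Case $j>i$ and $x_1=-b_i$.} By \eqref{eq:gaps} and (E2),
\[
x_2\geq-b_j\geq-b_i+1=x_1+1\geq x_2 .
\]
Equality holds throughout, so $x_2=-b_j\leq0$, $j=i+1$ and $a_i=|a_j|$. By (E1), $a_i=0$. Then $\ell(w)=(n+1-i)+(n-1-i)$, so $q=2n+1-2i$ and $n-2x_1=q+1$. By \eqref{eq:vcd}, $i\geq2$. The degree and the weight are those of (2), with $k=i$.

\smallskip
In both surviving cases $k\leq l-1=\lfloor n/2\rfloor$. The parity of $q$ decides between them, so $Gh^q(\V_\lambda)$ has only one weight. Finally, $a_k=0$ implies $a_{\lfloor n/2\rfloor}=0$.
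\end{proof}

Since $\lfloor n/2\rfloor=2$ for $n=4$ and $n=5$, we obtain the theorem of the introduction in the following more precise form.

\begin{coro}
Let $n$ be $4$ or $5$. If $a_2\neq0$, there are no ghost classes. If $a_2=0$, they can occur only
\begin{enumerate}
\item in degree $2$, with the middle weight, and then only if $a_1=0$;
\item in degree $4$, with the middle weight;
\item in degree $2n-3$, with the middle weight plus one.
\end{enumerate}
\end{coro}

Like \cite{BM}, we do not decide whether classes of the last kind exist.

\end{document}
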